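\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{An affine hull proof of the Doeblin condition\\
for randomly switched vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bena\"im, Hurth and Strickler proved that a process switching randomly
between finitely many vector fields has a Doeblin point wherever an affine
combination of the fields vanishes, provided that the weak bracket condition
holds at some point accessible from there. We give a short, self-contained
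proof. The velocities of a switching trajectory are pulled back to its
starting point, and the trajectory is chosen so that their affine hull has
maximal dimension. The first hypothesis makes this hull a linear subspace,
and the second then makes it the whole space. One application of the inverse
function theorem gives the Doeblin bound.
\end{abstract}

\section{Introduction}

Fix a set of modes $E=\{1,\dots,N\}$ and, for each $i\in E$, a smooth complete
vector field $F^i$ on $\RR^d$ with flow $\varphi^i$. Let $M\subset\RR^d$ be a
compact set with $\varphi^i_t(M)\subset M$ for all $i\in E$ and $t\ge0$. We are
also given continuous rates $a_{ij}:M\to[0,\infty)$, with $a_{ii}=0$, such that
the matrix $(a_{ij}(x))$ is irreducible at every $x\in M$. These data define a
Markov process $Z=(X,I)$ on $M\times E$, for which
\[
\frac{dX_t}{dt}=F^{I_t}(X_t)
\]
and $I$ jumps from $i$ to $j$ at rate $a_{ij}(X_t)$. It is piecewise
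deterministic in the sense of Davis \cite{Dav84}. Its semigroup is denoted by
$(P_t)$.

Bakhtin and Hurth \cite{BH12} and Bena\"im, Le Borgne, Malrieu and Zitt
\cite{BLMZ15} showed that $Z$ has a unique invariant probability measure when
the weak bracket condition holds at an accessible point. This does not suffice
for convergence in total variation, which is obtained in \cite{BLMZ15} from
the strong bracket condition. Li, Liu and Cui \cite{LLC17} found that the weak
condition is enough if one of the fields has a globally asymptotically stable
equilibrium. Bena\"im, Hurth and Strickler \cite{BHS18} then proved a Doeblin
bound near any point $e\in M$ with the following two properties:
\begin{enumerate}
\item[\textbf{(i)}] $\sum_i\alpha_iF^i(e)=0$ for some real numbers
$\alpha_i$, of any sign, with $\sum_i\alpha_i=1$;
\item[\textbf{(ii)}] some point accessible from $e$ satisfies the weak bracket
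condition.
\end{enumerate}
We assume $N\ge2$, since these properties are incompatible when $N=1$.

The proof in \cite{BHS18}, the only one known to us, has three stages. A
theorem of \cite{BLMZ15} provides an endpoint map that is a submersion when the
total time is free. This submersion is carried over to a second map, based at
$e$ and depending on an auxiliary time variable, and then to a third map in
which \textbf{(i)} removes that variable. Finally, another theorem of
\cite{BLMZ15} turns the third map into a Doeblin bound.

In this note the first two stages, including the imported theorem, are replaced
by a single dimension argument. To a switching trajectory $w$ issued from $e$
we attach the affine hull $A(w)$ of its velocities, pulled back to $e$.
Condition \textbf{(i)} puts the origin in $A(w)$. A hull of maximal dimension
is then a linear subspace which contains all nearby pulled-back velocities. It
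therefore contains their derivatives, and these are the Lie brackets. We also
prove the third stage, so that no result on switched systems is quoted. The
scheme is
\[
\textbf{(i)}\text{ and }\textbf{(ii)}
\ \overset{\text{Prop.~\ref{prop:hull}}}{\Longrightarrow}\
A(w)=\RR^d\text{ for some }w
\ \overset{\text{Prop.~\ref{prop:doeblin}}}{\Longrightarrow}\
\text{Doeblin bound near }e .
\]

Several ingredients are borrowed. Starting the trajectory with $N$ legs of
duration zero is the idea of \cite{BHS18}. Pull-backs along composite flows,
and the insertion of short legs to respect the rates, are used in
\cite{BLMZ15}. Arguing by maximal dimension goes back to Krener \cite{Kre74},
and affine hulls appear in the fixed-time orbit theorem of control theory (see
\cite[Section 7.6]{Lew23}). Proposition~\ref{prop:doeblin} is a version of
\cite[Theorem 4.2]{BLMZ15}, and its change of variables is the usual one
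(compare \cite[Section 3]{BH12}). Our contribution is the proof of
Proposition~\ref{prop:hull}, which maximizes the affine hull directly and so
treats \textbf{(i)}, accessibility and the brackets in one step.

\section{Definitions and main results}

\begin{definition}
A point $z^*\in M\times E$ is a \emph{Doeblin point} if, for some $t>0$ and
some nonzero measure $\nu$, one has $P_t(z,\cdot)\ge\nu$ for all $z$ in a
neighborhood of $z^*$.
\end{definition}

A \emph{word} is a finite sequence $w=(i_0,u_0)\cdots(i_m,u_m)$ of \emph{legs}
$(i_k,u_k)\in E\times[0,\infty)$, each made of a mode and a duration. We write
$w\cdot(i,t)$ for $w$ followed by the leg $(i,t)$, and $w_k$ for the part of
$w$ that precedes the leg $(i_k,u_k)$. The composite flow
\[
\Phi_w=\varphi^{i_m}_{u_m}\circ\dots\circ\varphi^{i_0}_{u_0}
\]
is a diffeomorphism of $\RR^d$ that maps $M$ into itself. For the empty word
$w_0$ it is the identity.

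\begin{definition}
A point is \emph{accessible from} $x\in M$ if it lies in the closure of
$\{\Phi_w(x): w\text{ a word}\}$. It is \emph{accessible} if this holds for
every $x\in M$.
\end{definition}

\begin{definition}
Let $[V,W]=DW\,V-DV\,W$. Let $\mathrm F_\infty$ be the smallest family of
vector fields that contains $F^1,\dots,F^N$ and is stable under
$V\mapsto[F^i,V]$ for all $i\in E$. The \emph{weak bracket condition} holds at
$y$ if the vectors $V(y)$, $V\in\mathrm F_\infty$, span $\RR^d$.
\end{definition}

Words are related to the process through their \emph{weight} at $x\in M$,
\[
\rho(x,w)=\prod_{k=1}^m a_{i_{k-1}i_k}\big(\Phi_{w_k}(x)\big).
\]
Fix modes $i_0,\dots,i_m$ and $t>0$. Let $\Delta_t$ be the set of
$\bu=(u_0,\dots,u_{m-1})\in(0,\infty)^m$ whose sum is less than $t$. Let
$w[t,\bu]$ be the word with these modes and durations, the last duration being
$u_m=t-u_0-\dots-u_{m-1}$. Start $Z$ at $(x,i_0)$. By construction of the
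process, on the event that the modes visited up to time $t$ are exactly
$i_0,\dots,i_m$, the first $m$ holding times have density $\rho(x,w[t,\bu])$
times the survival factor $\exp(-\int_0^t\sum_ja_{I_sj}(X_s)\,ds)$. Hence, with
$\lambda=\max_{x,i}\sum_ja_{ij}(x)$ and for Borel sets $S$,
\begin{equation}\label{eq:kernel}
P_t\big((x,i_0),S\times\{i_m\}\big)\ \ge\ e^{-\lambda t}
\int_{\Delta_t}\mathbf 1_S\big(\Phi_{w[t,\bu]}(x)\big)\,
\rho(x,w[t,\bu])\,d\bu .
\end{equation}

\begin{lemma}\label{lem:pad}
Let $x\in M$ and $j\in E$. By inserting legs of duration zero before and
between its legs, any word can be turned into one that starts with mode $j$
and has positive weight at $x$.
\end{lemma}

\begin{proof}
Put $(j,0)$ in front. If two consecutive legs meet at $y\in M$, irreducibility
gives a chain of transitions from the first mode to the second, all with
positive rate at $y$. (If the two modes agree, the chain is a cycle.) Insert
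the intermediate modes with duration zero, which does not move $y$.
\end{proof}

\subsection{Main result}

The next two statements are Theorem 2.6 and Corollary 2.7 of \cite{BHS18},
with the minorizing measure made explicit.

\begin{theorem}\label{main}
Let $e\in M$ satisfy \textbf{\upshape(i)} and \textbf{\upshape(ii)}, and let
$j\in E$. Then $(e,j)$ is a Doeblin point. More precisely, there are an open
neighborhood $U$ of $e$ in $M$, an open interval $J\subset(0,\infty)$, an open
ball $B\subset M$, a mode $l$ and $c>0$ such that
\begin{equation}\label{eq:minor}
P_t\big((x,j),S\times\{l\}\big)\ge c\,\Leb(S\cap B)
\qquad\text{for all $x\in U$, $t\in J$ and Borel $S\subset M$.}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
If moreover $e$ is accessible, then $Z$ has exactly one invariant probability
measure $\pi$. This measure is absolutely continuous, and for some
$C,\gamma>0$,
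\[
\|P_t(z,\cdot)-\pi\|_{TV}\le Ce^{-\gamma t}
\qquad\text{for all $z\in M\times E$ and $t\ge0$.}
\]
\end{corollary}

For a word $w$ and a vector field $V$, the \emph{pull-back} of $V$ to $e$ is
the vector
\[
w^*V=D\Phi_w(e)^{-1}\,V\big(\Phi_w(e)\big)\in\RR^d .
\]
The \emph{velocities} of $w=(i_0,u_0)\cdots(i_m,u_m)$ are the vectors
$p_k=w_k^*F^{i_k}$, $0\le k\le m$, and $A(w)$ denotes their affine hull.
Appending a leg, or inserting a leg of duration zero, keeps the existing
velocities and adds one more. These operations can therefore only enlarge
$A(w)$.

Theorem~\ref{main} is the conjunction of the following two propositions, which
are proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:hull}
Under \textbf{\upshape(i)} and \textbf{\upshape(ii)}, some word $w$ satisfies
$A(w)=\RR^d$.
\end{proposition}

\begin{proposition}\label{prop:doeblin}
If some word $w$ satisfies $A(w)=\RR^d$, then for every $j\in E$ a bound of the
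form \eqref{eq:minor} holds.
\end{proposition}

\subsection{Links with the strong bracket condition}

The strong bracket condition is defined like the weak one, but starting from
the differences $F^i-F^j$ instead of the fields $F^i$. For smooth fields it may
fail everywhere although \textbf{(i)} and \textbf{(ii)} hold
\cite[Example 2.13]{BHS18}. The two criteria nevertheless have the same proof.
In Section~\ref{sec:hull}, let $O$ be the set where the strong condition holds,
and use the direction space $A-A$ instead of $A$ in the definition of
$\mathcal V$. Then $\mathcal V$ contains the differences $F^i-F^j$ and is stable
under brackets with the $F^i$. So $A=\RR^d$ as soon as a point of $O$ is
accessible from $e$, which recovers the criterion of \cite{BLMZ15}. The only
role of \textbf{(i)} is to ensure that $A=A-A$.

\section{Application to exponential ergodicity}

For completeness we deduce Corollary~\ref{cor} from Theorem~\ref{main}. The
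argument is standard, and nothing in this section is used in the proof of the
theorem.

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $j$, take $U,J,B,l$ from \eqref{eq:minor}, and let $\nu$ be the uniform
probability measure on $B\times\{l\}$. Given $z=(x,i)$, choose a word that
takes $x$ into $U$ and append $(j,0)$. By Lemma~\ref{lem:pad} we may suppose
that it starts with mode $i$ and has positive weight at $x$. After a small
increase of the durations, all of them are positive; call their sum $s$. By
\eqref{eq:kernel} and continuity, $P_s(\cdot,U\times\{j\})$ is bounded away
from $0$ near $z$. Compactness and \eqref{eq:minor} now give an open cover
$G_1,\dots,G_n$ of $M\times E$, times $s_1,\dots,s_n$ and $c'>0$ such that
\begin{equation}\label{eq:cover}
P_{s_k+t}(z,\cdot)\ge c'\nu\qquad\text{for $z\in G_k$ and $t\in J$.}
\end{equation}

Let $R$ be the set of $r>0$ such that $\nu P_r$ dominates a positive multiple
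of $\nu$. It is stable under addition. By \eqref{eq:cover} it contains the
interval $s_k+J$ for any $k$ with $\nu(G_k)>0$. Hence $R$ contains a half-line.
Fix $t\in J$, and $T$ so large that $T-s_k-t\in R$ for all $k$. Then
\eqref{eq:cover} yields $\eta\in(0,1)$ with $P_T(z,\cdot)\ge\eta\nu$ for every
$z$.

Thus $\mu\mapsto\mu P_T$ contracts the total variation distance between
probability measures by the factor $1-\eta$. Its unique fixed point $\pi$ is
invariant for the semigroup, because each $\pi P_t$ is also a fixed point, and
$\|P_t(z,\cdot)-\pi\|_{TV}\le2(1-\eta)^{\lfloor t/T\rfloor}$. Finally, for each
sequence of modes the holding times have density at most $\lambda^m$, and each
$\Phi_w$ is a diffeomorphism. By Fubini's theorem, $P_T$ preserves absolute
continuity. So $\pi=\lim_n\nu P_{nT}$ is absolutely continuous.
\end{proof}

\section{Proofs of Propositions~\ref{prop:hull} and~\ref{prop:doeblin}}
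\label{sec:proof}

\subsection{Proof of Proposition~\ref{prop:hull}}\label{sec:hull}

Let $O$ be the open set of points where the weak bracket condition holds. Call
a word $w$ \emph{good} if it begins with $(1,0)(2,0)\cdots(N,0)$ and
$\Phi_w(e)\in O$. Good words exist by \textbf{(ii)}. Choose a good word $w$ for
which $A=A(w)$ has maximal dimension. Its first $N$ velocities are
$F^1(e),\dots,F^N(e)$, so $0\in A$ by \textbf{(i)}. Thus \emph{$A$ is a linear
subspace}.

Let $\mathcal W$ be the set of good words that begin with $w$, including $w$
itself. For $v\in\mathcal W$ we have $A(v)\supset A$, hence $A(v)=A$ by
maximality. Since $O$ is open, we also have $v\cdot(i,t)\in\mathcal W$ for all
$i\in E$ and all small $t\ge0$. Consider the family
\[
\mathcal V=\{\text{smooth vector fields $V$ such that $v^*V\in A$ for all
$v\in\mathcal W$}\}.
\]
Each $F^i$ belongs to $\mathcal V$, because $v^*F^i$ is the last velocity of
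$v\cdot(i,0)$. If $V\in\mathcal V$, then $[F^i,V]\in\mathcal V$, because for
$v\in\mathcal W$
\[
v^*[F^i,V]=\lim_{t\downarrow0}\frac{(v\cdot(i,t))^*V-v^*V}{t}\in A .
\]
The equality here is the usual formula
$\frac{d}{dt}\big|_{t=0}D\varphi^i_t(y)^{-1}V(\varphi^i_t(y))=[F^i,V](y)$, taken
at $y=\Phi_v(e)$ and multiplied by $D\Phi_v(e)^{-1}$.

Therefore $\mathrm F_\infty\subset\mathcal V$, and $A$ contains $w^*V$ for every
$V\in\mathrm F_\infty$. These vectors span $\RR^d$, since $\Phi_w(e)\in O$. So
$A=\RR^d$. \qed

\subsection{Proof of Proposition~\ref{prop:doeblin}}

By Lemma~\ref{lem:pad} we may assume that $w$ starts with mode $j$ and that
$\rho(e,w)>0$. The conditions $A(w)=\RR^d$ and $\rho(e,w)>0$ survive a small
increase of the durations, so we may also assume that all durations are
positive. Fix the modes $i_0=j,\dots,i_m=l$ of $w$, write $w=w[t^0,\bu^0]$, and
set
\[
\Psi(x,t,\bu)=\Phi_{w[t,\bu]}(x),\qquad x\in\RR^d,\ t>0,\ \bu\in\Delta_t .
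\]

Lengthening the leg $(i_k,u_k)$ by $s$ amounts to inserting $\varphi^{i_k}_s$
just after $\Phi_{w_k}$. By the chain rule, the resulting derivative of
$\Phi_w(e)$ at $s=0$ is $D\Phi_w(e)\,p_k$. When $t$ is fixed, the last leg is
shortened by the same amount, so
\[
\frac{\partial\Psi}{\partial u_k}(e,t^0,\bu^0)=D\Phi_w(e)\,(p_k-p_m),
\qquad 0\le k<m .
\]
Since $A(w)=\RR^d$, some $d$ of these derivatives form a basis of $\RR^d$. Let
$\bu'\in\RR^{m-d}$ consist of the remaining coordinates of $\bu$. Then
\[
H(x,t,\bu)=\big(x,\,t,\,\Psi(x,t,\bu),\,\bu'\big)
\]
has an invertible differential at $(e,t^0,\bu^0)$. By the inverse function
theorem, $H$ maps an open neighborhood $W$ of this point diffeomorphically onto
a product $U'\times J\times B\times B'$ of open balls. (If $m=d$, then $B'$ is a
point, of measure one.) Taking the balls small, we get $K,\varepsilon>0$ such
that $|\det DH|\le K$ on $W$, and $\rho(x,w[t,\bu])\ge\varepsilon$ at the points
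of $W$ with $x\in M$.

Let $x\in U=U'\cap M$ and $t\in J$. The map $\bu\mapsto(\Psi(x,t,\bu),\bu')$ is
a diffeomorphism from the section $W_{x,t}\subset\Delta_t$ onto $B\times B'$,
with Jacobian at most $K$ in absolute value. In particular $B\subset M$. By
\eqref{eq:kernel} and a change of variables,
\begin{align*}
P_t\big((x,j),S\times\{l\}\big)
&\ge\varepsilon e^{-\lambda t}\,\Leb\{\bu\in W_{x,t}:\Psi(x,t,\bu)\in S\}\\
&\ge\varepsilon e^{-\lambda\sup J}K^{-1}\,\Leb(B')\,\Leb(S\cap B).
\end{align*}
This is \eqref{eq:minor}. \qed

\end{document}
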